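\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\setlist[enumerate]{label=\normalfont(\roman*)}
\newcommand{\DB}{\underline\Omega}
\newcommand{\sH}{\mathscr H}
\newcommand{\sO}{\mathscr O}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sK}{\mathscr K}
\newcommand{\sV}{\mathscr V}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Spec}{Spec}

\title{The Cohomology Tables of Du Bois Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a complex algebraic variety of dimension $n$, and let $\DB_X^p$ be the graded pieces of its Du Bois complex. We determine, for every $n$, which sets of sheaves $\sH^q\DB_X^p$ can be nonzero: Steenbrink vanishing and the sliding rule are the only restrictions. More precisely, we find all possible values of the Du Bois invariants of a normal isolated singularity. As an application, we classify the tables of varieties with rational singularities.
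\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Cohomology Table}
Let $X$ be a complex algebraic variety of dimension $n\ge 2$. On the regular locus, the $p^{th}$ Du Bois complex $\DB_X^p$ is the sheaf of holomorphic $p$-forms. At singular points it may have higher cohomology, and we call
$$S(X):=\{(p,q): p\ge 0,\ q\ge 1,\ \sH^q\DB_X^p\ne 0\}$$
the \textit{shape} of the cohomology table of $X$. When the singularities are isolated, the entries have finite length. The numbers
$$b^{p,q}(X):=\operatorname{length}\sH^q\DB_X^p,\qquad p\ge 0,\ q\ge 1,$$
are Steenbrink's \textit{Du Bois invariants} \cite{St97}, summed over the singular points.

Two general restrictions are known. The first is Steenbrink vanishing \cite{St85}, \cite{GNPP}:
\begin{equation}\label{eq vanishing}
(p,q)\in S(X)\ \Longrightarrow\ p+q\le n.
\end{equation}
The second is the \textit{sliding rule} of Popa--Shen--Vo \cite[Proposition F]{PSV}, which goes back to Friedman--Laza \cite{FL} for isolated singularities. We use it in the form
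\begin{equation}\label{eq sliding}
(k,n-k)\in S(X)\ \Longrightarrow\ (p,n-1-p)\in S(X)\ \text{ for some } 0\le p<k.
\end{equation}

Beyond this, the table has been studied one class of singularities at a time. It is empty for quotient and toric singularities \cite{DB}, \cite{GNPP}. For isolated complete intersections it lies on the lines $p+q=n-1$ and $p+q=n$ \cite{St97}. For cones it records the failure of Bott vanishing on the base \cite{SVV}, \cite{PS}. For normal surfaces, $b^{0,1}-b^{1,1}$ is one of the invariants in Wahl's study of quasi-homogeneity \cite{Wahl}. Most recently, Kim--Perlman--Raychaudhury \cite{KPR} described the tables of generic determinantal varieties.

\subsection{Realization of Tables}
As recalled in \cite[\S 1]{KPR}, the question of the shape of the table was raised at the 2024 AIM workshop on higher singularities \cite[Problem 3.45]{AIM}. We take it in the following two forms:
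\begin{enumerate}
\item Which sets are the shape of an $n$-dimensional variety?
\item Which arrays are the Du Bois invariants of an $n$-dimensional isolated singularity?
\end{enumerate}
Our main result answers the second question in every dimension.

\begin{theorem}\label{thm numbers}
Let $n\ge 2$, and let $(b^{p,q})_{p\ge0,\,q\ge1}$ be nonnegative integers. The following are equivalent:
\begin{enumerate}
\item They are the Du Bois invariants of an $n$-dimensional variety with isolated singularities.
\item They are the Du Bois invariants of a normal projective $n$-fold with at most one singular point.
\item We have $b^{p,q}=0$ for $p+q>n$, and
\begin{equation}\label{eq inequalities}
\sum_{p=0}^{k}b^{p,n-p}\ \le\ \sum_{p=0}^{k-1}b^{p,n-1-p}\qquad\text{for }0\le k\le n-1.
\end{equation}
\end{enumerate}
\end{theorem}

The necessity of (iii) comes from the spectral sequence argument of \cite{FL} and \cite{PSV}, recalled in \S\ref{subsection necessary}. The new part is the existence statement, which also answers the first question.

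\begin{theorem}\label{thm shapes}
A set $S\subset\ZZ_{\ge0}\times\ZZ_{\ge1}$ is the shape of an $n$-dimensional variety if and only if it satisfies \eqref{eq vanishing} and \eqref{eq sliding}. Every such set is the shape of a normal isolated singularity.
\end{theorem}

In particular, there is no implication of any kind among the entries with $p+q\le n-1$.

\subsection{Rational and Pre-$m$-Du Bois Singularities}
Rational singularities are Du Bois \cite{Kov}, so their tables have no entry with $p=0$. Rationality imposes nothing further.

\begin{theorem}\label{thm rational}
Every array satisfying Theorem \ref{thm numbers}(iii), with $b^{0,q}=0$ for all $q$, is the table of a normal projective $n$-fold with isolated rational singularities. The shapes of $n$-folds with rational singularities are exactly the subsets of $\ZZ_{\ge1}\times\ZZ_{\ge1}$ satisfying \eqref{eq vanishing} and \eqref{eq sliding}.
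\end{theorem}

A variety is \textit{pre-$m$-Du Bois} if $\DB_X^p$ is a sheaf for each $p\le m$ \cite{SVV}. The conditions in the separate degrees $p$ turn out to be independent, with one exception.

\begin{corollary}\label{cor degrees}
A subset of $\{0,\dots,n-1\}$ has the form $\{p:\DB_X^p\text{ is not a sheaf}\}$ for some $n$-dimensional variety $X$ if and only if it is different from $\{n-1\}$.
\end{corollary}

We make no claim about Gorenstein singularities, or about the dimensions of the supports of the sheaves $\sH^q\DB_X^p$.

\subsection{Elementary Singularities}
Cones cannot prove Theorem \ref{thm numbers}. On an isolated quasi-homogeneous singularity the Euler vector field makes each row $(\sH^q\DB_X^\bullet,d)$ with $q\ge1$ exact, so every nonzero entry has a nonzero horizontal neighbor. We need tables with a single entry, or with two entries far apart, and we need them in the smallest possible dimension.

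\begin{theorem}\label{thm elementary}
Let $0\le a<c\le n$ with $a\le n-2$. There is a normal affine $n$-fold $X$, singular at a single point $x$, such that
$$b^{a,n-1-a}(X)=1,\qquad b^{c,n-c}(X)=1\ \text{ if } c<n,$$
and all other Du Bois invariants vanish. It contains a smooth curve through $x$, and it has rational singularities if $a\ge1$.
\end{theorem}

Here is the source of the two entries. Mark three points on $\PP^1$, and twist the logarithmic forms by a line bundle. If its degree is $-1$, the only cohomology is one class of type $(1,0)$. If its degree is $-2$, the only cohomology is one class of type $(0,1)$. On $(\PP^1)^n$ we may therefore place a single class at $(a,n-a)$, and move it to $(c,n-c)$ by adding a union $Z$ of $c-a$ fibers. We contract $Z$ on a toroidal modification of a triple cover of $(\PP^1)^n$, chosen so that these two line bundles are the only ones to contribute higher cohomology.

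\section{The Du Bois Complex}

\subsection{Notation}
Varieties are reduced, separated and of finite type over $\CC$, and normal varieties are taken to be irreducible. Closed subsets carry the reduced structure. For $Z\subset X$ closed, the complex $\DB^p_{X,Z}$ is defined by the triangle
$$\DB^p_{X,Z}\to\DB^p_X\to\DB^p_Z\xrightarrow{+1}.$$
If $Z$ is finite, then $\sH^q\DB^p_{X,Z}\cong\sH^q\DB^p_X$ for $q\ge1$. A sheaf is \textit{acyclic} if its cohomology groups vanish in positive degrees. A cone is \textit{unimodular} if it is generated by part of a basis of the lattice.

\subsection{Basic Properties}

\begin{theorem}\label{thm properties}
Let $X$ be a variety of dimension $n$.
\begin{enumerate}
\item \cite{DB} The complexes $\DB_X^p$ have coherent cohomology, commute with \'etale pullback, and agree with $\Omega_X^p$ on the regular locus. The analytic stalks at a point $x$ form a spectral sequence
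$$E_1^{p,q}=(\sH^q\DB_X^p)^{\mathrm{an}}_x,\qquad E_\infty^{p,q}=0\ \text{ for } p+q>0.$$
\item \cite{St85}, \cite{GNPP} We have $\sH^q\DB_X^p=0$ for $p+q>n$.
\item \cite[4.11]{DB} If $\pi:X'\to X$ is proper and an isomorphism over $X\setminus Z$, then
$$\DB^p_{X,Z}\cong\mathbf R\pi_*\DB^p_{X',\pi^{-1}(Z)}.$$
\item \cite[\S4]{Dan}, \cite[V.4]{GNPP} Let $X=\Spec\CC[\rho^\vee\cap M]$ be an affine toric variety, and put $\rho_m=\rho\cap m^\perp$. Then $\DB_X^p$ is the sheaf associated to
\begin{equation}\label{eq Danilov}
\bigoplus_{m\in\rho^\vee\cap M}\chi^m\cdot\textstyle\bigwedge^p(\rho_m^\perp)_\CC ,
\end{equation}
where $M_\CC$ is identified with the invariant $1$-forms on the torus.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem toric}
In (iv), let $E\subset X$ be a closed union of orbits. Then $\DB^p_{X,E}$ is the sheaf given by those summands of \eqref{eq Danilov} for which the orbit of $\rho_m$ is not contained in $E$.
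\end{lemma}

\begin{proof}
We must show that $\DB^p_X\to\DB^p_E$ is the projection onto the remaining summands. Suppose $E$ is the closure of the orbit of a face $\rho'$. By (iv), pullback along the toric retraction $X\to E$ identifies $\DB_E^p$ with the summands with $m\in\rho'^\perp$. Restriction is equivariant and is a left inverse to this pullback, so the claim holds. The general case follows by induction on the number of orbits, using the Mayer--Vietoris triangle given by (iii).
\end{proof}

\subsection{Necessity of the Conditions}\label{subsection necessary}
In the spectral sequence of Theorem \ref{thm properties}(i), no nonzero differential leaves the line $p+q=n$. Hence $E_1^{k,n-k}$ is exhausted by the images of differentials, and these start at positions $(p,n-1-p)$ with $p<k$. For $k\le n-1$, all such positions have $q\ge1$. This proves \eqref{eq sliding}. If the singularities are isolated, adding the ranks of the differentials arriving at $(0,n),\dots,(k,n-k)$ proves \eqref{eq inequalities}.

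\section{Construction of the Elementary Singularities}

\subsection{A Product of Lines}
Fix $a,c,n$ as in Theorem \ref{thm elementary}. Let $W\cong(\PP^1)^n$ be the product of $n$ copies of the line $x_0+x_1+x_2=0$ inside the toric variety $(\PP^2)^n$. The toric divisors cut out a simple normal crossing divisor $B=\sum B_s$ on $W$, indexed by $s=(i,j)$ with $1\le i\le n$ and $0\le j\le2$. Define a $\mathbb Q$-divisor $A=\sum A_sB_s$ by
$$(A_{i0},A_{i1},A_{i2})=\begin{cases}
(\tfrac23,\tfrac23,\tfrac23)& i\le a,\\[2pt]
(-\tfrac13,\tfrac23,\tfrac23)& a<i\le c,\\[2pt]
(\tfrac13,\tfrac13,\tfrac13)& c<i.
\end{cases}$$
Its degree $d_i$ on the $i^{th}$ factor is $2$ for $i\le a$ and $1$ otherwise. Put
$$Z=\sum_{a<i\le c}B_{i0},\qquad D=\sum_i d_iB_{i2},\qquad \mu=D-A.$$
Thus $Z$ is the support of the negative part of $A$, and no coefficient of $\mu$ is an integer.

The character lattice $M_0$ of $(\PP^2)^n$ is the group of integral divisors supported on $B$ with degree zero on every factor. Let $M=M_0+\ZZ\mu$, which contains $M_0$ with index $3$, and let $N$ be the dual of $M$. Write $\Sigma$ for the fan of $(\PP^2)^n$ and $e_s\in N_{\mathbb R}$ for its usual generators, so that $3e_s\in N$.

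Each $v\in N_{\mathbb R}$ is uniquely a sum $\sum v_se_s$ with $v_s\ge0$, supported on a cone of $\Sigma$. Set
$$\psi(v)=\sum_s A_sv_s,\qquad \sigma_0=\{v:\psi(v)\le0\}.$$
Since all $d_i>0$, the function $\psi$ is strictly convex with respect to $\Sigma$. That is, if $\psi_\gamma$ is the linear form agreeing with $\psi$ on a maximal cone $\gamma$, then $\psi\ge\psi_\gamma$, with equality exactly on $\gamma$. Therefore $\sigma_0$ is a rational polyhedral cone containing no line. It has dimension $2n$ because $Z\ne0$, and each of its facets has the form $\gamma\cap\{\psi=0\}$.

\subsection{The Choice of a Cone}
To obtain an isolated singularity, we enlarge $\sigma_0$ slightly. Put $\varepsilon=1/120$.

\begin{lemma}\label{lem cone}
There is a rational polyhedral cone $\sigma$, containing no line, such that:
\begin{enumerate}
\item $\sigma_0\setminus\{0\}$ lies in the interior of $\sigma$;
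\item every nonzero $v\in\sigma$ has $v_s>0$ for some $s$ with $A_s<0$;
\item if $v$ generates a ray of $\sigma$, then $\psi(v)<\varepsilon v_s$ whenever $v_s>0$;
\item every proper face of $\sigma$ lies in a cone of $\Sigma$ and is unimodular for $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By toric resolution \cite[Ch.~I, \S2]{KKMS}, the fan of proper faces of $\sigma_0$ has a unimodular subdivision $\Theta$, with a piecewise linear function $h$ that is strictly concave with respect to $\Theta$ on each facet. After adding a linear form, we may assume $h$ is positive away from $0$. Let $v^1,\dots,v^r$ be the primitive generators of the rays of $\Theta$. As $\psi(v^j)=0$, there is an index $s$ with $v^j_s>0$ and $A_s>0$; put $u^j=3e_s$. For small $\eta>0$, let $\sigma$ be generated by
$$w^j=v^j+t_ju^j,\qquad t_j=\eta\, h(v^j)/\psi(u^j).$$
The vectors $w^j$ and $v^j$ lie in the same cones of $\Sigma$, and $\psi(w^j)=\eta h(v^j)$. For small $\eta$, the cone $\sigma$ contains no line and satisfies (ii) and (iii).

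Let $\kappa$ be a maximal cone of $\Theta$, lying in the facet $F=\gamma\cap\{\psi=0\}$, and let $h_\kappa$ be a linear form extending $h|_\kappa$. On the $w^j$ with $v^j\in\kappa$, the form $\eta h_\kappa-\psi_\gamma$ takes values $O(\eta^2)$. So these vectors are annihilated by a form $\ell_\kappa=\eta h_\kappa-\psi_\gamma+O(\eta^2)$. If $v^j\notin F$, then $\ell_\kappa(v^j)$ and $\ell_\kappa(w^j)$ tend to $-\psi_\gamma(v^j)>0$. If $v^j\in F$, then
$$\ell_\kappa(v^j)=\eta h_\kappa(v^j)+O(\eta^2),\qquad \ell_\kappa(w^j)=\eta\big(h_\kappa(v^j)-h(v^j)\big)+O(\eta^2).$$
By strict concavity, for small $\eta$ the first is positive, and the second is positive unless $v^j\in\kappa$. Thus each $\kappa$ gives a simplicial facet of $\sigma$. Every ridge of one of these facets lies in two of them, so they are all the facets. This proves (i) and the first half of (iv). These properties persist under small changes of the $t_j$.

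For unimodularity we replace $v^1,v^2,\dots$ by the primitive generators of $w^1,w^2,\dots$ one at a time, adjusting $t_j$ at step $j$ so that all the maximal cones stay unimodular. Consider step $j$. For each maximal cone $\kappa$ containing $v^j$, let $L_\kappa$ be spanned by its other $2n-2$ current generators. Then $N/L_\kappa\cong\ZZ^2$, and $v^j$ is primitive there. The determinant of $(v^j,u^j)$ in $N/L_\kappa$ is nonzero for small $\eta$, since $\psi_\gamma(u^j)\ne0$. Let $\delta$ be the product of the absolute values of these determinants. Choose $t_j=\beta\delta/\alpha$ with $\alpha,\beta$ positive integers and $\gcd(\alpha,\beta\delta)=1$; such numbers are dense in $\mathbb R_{>0}$. Then $\alpha v^j+\beta\delta u^j$ is primitive in each $N/L_\kappa$. Indeed, modulo a prime dividing $\delta$ it equals $\alpha v^j\neq0$, and modulo any other prime $v^j,u^j$ form a basis. This completes step $j$.
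\end{proof}

\subsection{The Singularity}\label{subsection singularity}
Let $Y=\Spec\CC[\sigma^\vee\cap M]$, and let $\widetilde Y$ be the toric variety for the lattice $N$ whose fan consists of the cones $\sigma\cap\gamma$, $\gamma\in\Sigma$, and their faces. The morphism $\widetilde Y\to(\PP^2)^n$ is affine. The morphism $\widetilde Y\to Y$ is proper, and by Lemma \ref{lem cone}(iv) it is an isomorphism away from the vertex. Define
$$\widetilde X=\widetilde Y\times_{(\PP^2)^n}W,\qquad g:\widetilde X\to W.$$
Let $E\subset\widetilde X$ be the preimage of the vertex, and let $\pi:\widetilde X\to X$ be the Stein factorization of $\widetilde X\to Y$. The scheme $X$ is affine.

Choose one index $s$ in each factor, and let $\tau\in\Sigma$ be the $n$-dimensional cone they span. Removing the other components of $B$ gives an open set $W_\tau$, and these $3^n$ sets cover $W$. Ratios $z_s$ of homogeneous coordinates embed $W_\tau$ as an open subset of $\mathbb A^n$, with $B_s=\{z_s=0\}$. Let $M_\tau\subset\frac13\ZZ^n$ be the projection of $M$ to the chosen indices. On $W_\tau$, the character $\chi^{3\mu}$ is a monomial in the $z_s$ times a unit. After the \'etale base change extracting a cube root of this unit, $g$ becomes the pullback of the toric morphism
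\begin{equation}\label{eq chart}
\Spec\CC[(\sigma\cap\tau)^\vee\cap M_\tau]\to\mathbb A^n .
\end{equation}
So $\widetilde X$ has toric singularities. It is irreducible, since its dense open subset over $W\setminus B$ is a connected triple cover.

A face of $\sigma\cap\tau$ either meets the interior of $\sigma$, in which case its orbit lies in $E$, or it is a proper face of $\sigma$. Hence $\widetilde X\setminus E$ is smooth. Likewise, a ray of $\sigma\cap\tau$ is either a ray of $\sigma$ or is generated by some $e_s$ with $A_s<0$.

\begin{lemma}\label{lem E}
The morphism $g$ induces an isomorphism $E\cong Z$. In particular, $x=\pi(E)$ is a single point, and $X$ is a normal affine $n$-fold which is smooth away from $x$.
\end{lemma}

\begin{proof}
In the chart \eqref{eq chart}, the monomials not vanishing on $E$ are those $m\in(\sigma\cap\tau)^\vee$ which vanish at a point $v\in\tau$ interior to $\sigma$. Such an $m$ is nonnegative on a neighborhood of $v$ in $\tau$, hence on $\tau$. By Lemma \ref{lem cone}(ii), $m_s=0$ for some $s$ with $A_s<0$, and this forces $m\in\ZZ^n$. Conversely, each such $e_s$ is interior to $\sigma$. We obtain exactly the monomials on $\mathbb A^n$ not vanishing on $Z$. Thus $g_*\sO_E=\sO_Z$. Finally, $Z$ is connected.
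\end{proof}

We also fix a curve. Take a chart on whose indices $A$ has both signs. Then $\sigma\cap\tau$ is $n$-dimensional and different from $\tau$, so it has a facet contained in $\partial\sigma$ which meets the interior of $\tau$. The corresponding orbit closure is a curve $\Gamma\cong\mathbb A^1$ in $\widetilde X$. It lies over the origin of $W_\tau$ and meets $E$ in one point.

\section{Du Bois Invariants of the Elementary Singularities}

\subsection{Vanishing for Monomial Ideals}
Say that an ideal $\mathfrak a\subset\sO_W$ is \textit{$w$-monomial} if it is locally generated by monomials, with all exponents at most $w$, in equations of the components of $B$. The zero ideal is allowed.

\begin{lemma}\label{lem monomial}
If $\mathfrak a$ is $w$-monomial and $L$ is a line bundle of degree at least $3w-1$ on each factor of $W$, then $\mathfrak a\otimes L$ is acyclic.
\end{lemma}

\begin{proof}
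We induct on $n$, the case $n=0$ being trivial. Let $T=B_{10}+B_{11}+B_{12}$. Filter $\mathfrak a$ by the ideals $\mathfrak a\cap\sO_W(-T')$, where $T'$ grows from $0$ to $wT$ one component at a time. The successive quotients are $w$-monomial ideals on copies of $(\PP^1)^{n-1}$. The last term is $\mathfrak a'\cdot\sO_W(-wT)$, where $\mathfrak a'$ is obtained by deleting the first variable from the local generators. The ideal $\mathfrak a'$ is locally pulled back from $(\PP^1)^{n-1}$, hence globally so, as $\PP^1$ is connected. Since $L(-wT)$ has degree at least $-1$ on the first factor, induction and the K\"unneth formula finish the proof.
\end{proof}

\subsection{Reduction to Two Line Bundles}
Fix $p$, and let $E'$ be either $E$ or $E\cup\Gamma$. By Lemma \ref{lem toric}, $\DB^p_{\widetilde X,E'}$ is a sheaf. Since $g$ is affine, it has the same cohomology as
$$\sG:=g_*\DB^p_{\widetilde X,E'}\ \subset\ \bigoplus_{k=0}^2\chi^{k\mu}\,\Omega_W^p(*B).$$
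On $W_\tau$, the sheaf $\sG$ comes from an $M_\tau$-graded module on $\mathbb A^n$. Its part of degree $m$ is given by a subspace $G_m$ of the constant $p$-forms in the $dz_s/z_s$. Lemmas \ref{lem toric} and \ref{lem cone}(i) show:
\begin{enumerate}[label=(G\arabic*)]
\item $G_m$ depends only on the signs, in $\{+,0,-\}$, of $m$ on the rays of $\sigma\cap\tau$.
\item If all these signs are positive, then $G_m$ is the whole space.
\item If $G_m\ne0$, then $m$ is positive on $(\sigma_0\cap\tau)\setminus\{0\}$.
\end{enumerate}

We compare $\sG$ with twisted logarithmic forms of the kind used for cyclic covers in \cite[\S3]{EV}. For $\lambda\in\frac14\ZZ_{>0}$, put
$$\sV_\lambda=\bigoplus_{k=0}^2\sV_\lambda^{(k)},\qquad \sV_\lambda^{(k)}=\chi^{k\mu}\,\Omega_W^p(\log B)\big(\lceil k\mu+\lambda A\rceil-B\big),\qquad \sF_\lambda=\sG\cap\sV_\lambda .$$
On $W_\tau$, the sheaf $\sV_\lambda$ consists of all forms whose degrees $m$ satisfy
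\begin{equation}\label{eq interval}
m_s+\lambda A_s>0\quad\text{for every index } s \text{ of }\tau.
\end{equation}
It is a direct sum of line bundles, each of degree at least $\lambda-3$ on every factor.

\begin{lemma}\label{lem F}
We have $\sF_\lambda=\sV_\lambda$ for $\lambda\le10$, and $\sF_\lambda$ is acyclic for $\lambda>1$.
\end{lemma}

\begin{proof}
Let $m$ satisfy \eqref{eq interval}, and let $\alpha_s\in\ZZ_{\ge0}$ be its exponents relative to the local generators of the summand $\sV_\lambda^{(k)}$ in which it occurs. Then $m_s+\lambda A_s\ge\alpha_s+\frac1{12}$. If $A_s<0$, then $m$ is positive on $e_s$. If $v\in\tau$ generates a ray of $\sigma$, then
$$\langle m,v\rangle=\sum_s(m_s+\lambda A_s)v_s-\lambda\psi(v).$$
By Lemma \ref{lem cone}(iii), this is positive as soon as
\begin{equation}\label{eq positive}
\alpha_s+\tfrac1{12}\ge\varepsilon\lambda\quad\text{for some } s\text{ with } v_s>0.
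\end{equation}
For $\lambda\le10$ this always holds, so $\sF_\lambda=\sV_\lambda$ by (G2). If moreover $\lambda>1$, the line bundle summands have degrees at least $-1$ and are acyclic.

Now let $\lambda>10$ and $w=\lceil\varepsilon\lambda\rceil$. Order the line bundle summands of $\sV_\lambda$, and give $\sF_\lambda$ the induced filtration. Its graded pieces have the form $\mathfrak a\otimes L$, with $L$ one of the summands. The filtration respects the grading on each chart, so $\mathfrak a$ is a monomial ideal there, and whether $z^\alpha\in\mathfrak a$ depends only on the subspace $G_m$. By (G1) and \eqref{eq positive}, this subspace is unchanged when each $\alpha_s$ is replaced by $\min(\alpha_s,w)$. Hence $\mathfrak a$ is $w$-monomial. As $3w-1<\lambda/40+2<\lambda-3$, Lemma \ref{lem monomial} applies.
\end{proof}

\begin{proposition}\label{prop reduction}
Let $\sG_\lambda=\sum_{\lambda'\le\lambda}\sF_{\lambda'}$. The inclusion $\sG_{5/4}\subset\sG$ induces isomorphisms on $H^q$ for $q\ge1$.
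\end{proposition}

\begin{proof}
For fixed $m$, the real numbers $\lambda>0$ satisfying \eqref{eq interval} form an open interval with endpoints in $\frac12\ZZ\cup\{\infty\}$. Suppose $G_m\ne0$. By (G3), the linear forms $m$ and $\psi$ are nowhere both nonpositive on $\tau\setminus\{0\}$. By the separation theorem, some convex combination of them is positive on $\tau\setminus\{0\}$. The interval is therefore nonempty, and it contains a point of $\frac14\ZZ$. Hence $\sG=\bigcup_\lambda\sG_\lambda$.

The description by intervals also shows that $\sG_\lambda\cap\sF_{\lambda+1/4}=\sF_{\lambda^*}$, where $\lambda^*$ is whichever of $\lambda$ and $\lambda+\frac14$ lies in $\frac12\ZZ$. We get exact sequences
$$0\to\sF_{\lambda^*}\to\sG_\lambda\oplus\sF_{\lambda+1/4}\to\sG_{\lambda+1/4}\to0.$$
By Lemma \ref{lem F}, $H^q(\sG_\lambda)\to H^q(\sG_{\lambda+1/4})$ is bijective for $q\ge1$ and $\lambda\ge\frac54$. Now pass to the direct limit.
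\end{proof}

\subsection{Proof of Theorem \ref{thm elementary}}
By Lemma \ref{lem F}, $\sG_{5/4}=\sum_{\lambda\le5/4}\sV_\lambda$. Away from $Z$, the coefficients of $\lceil k\mu+\lambda A\rceil$ are nondecreasing in $\lambda$. Along $Z$ they equal $\lceil(k-\lambda)/3\rceil$. For $k=0,2$ this is constant on $0<\lambda\le\frac54$, so the $k^{th}$ summand of $\sG_{5/4}$ is the acyclic sheaf $\sV^{(k)}_{5/4}$. For $k=1$ it drops once, at $\lambda=1$, and we have an exact sequence
\begin{equation}\label{eq MV}
0\to\sV_1^{(1)}\to\sV_{3/4}^{(1)}\oplus\sV_{5/4}^{(1)}\to\sG_{5/4}^{(1)}\to0,
\end{equation}
in which $\sV^{(1)}_{5/4}$ is acyclic. Since $\mu+A=D$,
$$\sV_1^{(1)}\cong\Omega_W^p(\log B)(D-B),\qquad \sV_{3/4}^{(1)}\cong\Omega_W^p(\log B)(D-B+Z).$$
The divisor $D-B$ has degree $-1$ on the first $a$ factors and $-2$ on the others. For $D-B+Z$ the same holds with $c$ in place of $a$. The logarithmic cotangent bundle of each factor is $\sO_{\PP^1}(1)$, so the K\"unneth formula gives
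$$h^q(\sV_1^{(1)})=\begin{cases}1&(p,q)=(a,n-a),\\0&\text{otherwise,}\end{cases}\qquad
h^q(\sV_{3/4}^{(1)})=\begin{cases}1&(p,q)=(c,n-c),\\0&\text{otherwise.}\end{cases}$$
As $a\ne c$, at most one of these two sheaves has cohomology for a given $p$.

Take $E'=E$. By Theorem \ref{thm properties}(iii), Proposition \ref{prop reduction} and \eqref{eq MV}, for $q\ge1$ we obtain
$$b^{p,q}(X)=h^q(W,\sG)=h^q(\sV_{3/4}^{(1)})+h^{q+1}(\sV_1^{(1)}).$$
These are the asserted invariants.

Next let $p=0$, so that $\DB^0_{\widetilde X,E'}$ is the ideal $I_{E'}$. The sheaf $\sG_{5/4}$ is the same for both choices of $E'$. Hence $H^1(I_{E\cup\Gamma})\to H^1(I_E)$ is bijective, and $H^0(I_E)$ surjects onto the global sections of $I_E/I_{E\cup\Gamma}$. By Lemma \ref{lem toric}, this quotient is the ideal of the origin in $\Gamma\cong\mathbb A^1$. Therefore $\pi$ embeds $\Gamma$ as a smooth curve through $x$.

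Finally, $\sO_W(-Z)$ has no cohomology, so $\sO_E\cong\sO_Z$ is acyclic. If $a\ge1$, then $I_E$ is acyclic as well, and so is $\sO_{\widetilde X}$. Since $\widetilde X$ has toric singularities, $X$ has rational singularities. \qed

\section{Realization of Cohomology Tables}

\subsection{Raising the Dimension}

\begin{lemma}\label{lem dimension}
Let $X$ be a normal affine variety with a single singular point $x$. Then $X$ is a closed subvariety of a normal affine variety $X'$ of dimension $\dim X+1$, smooth away from $x$, with the same Du Bois invariants. If $X$ has rational singularities, so does $X'$.
\end{lemma}

\begin{proof}
Let $R\to X$ be a projective resolution which is an isomorphism away from $x$, with fiber $F$ over $x$. Choose a relatively ample line bundle $L$ such that $\Omega_R^p\otimes L^k$ is acyclic for all $p$ and all $k\ge1$. Put
$$R'=\Spec_R\bigoplus_{k\ge0}L^k,\qquad X'=\Spec H^0(R',\sO_{R'}).$$
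The map $R'\to X'$ is proper. It sends the zero section $R$ onto $X$, and it is an isomorphism away from $F\subset R$. The pushforward of $\DB^p_{R',R}$ to $R$ is the direct sum, over $k\ge1$, of extensions of $\Omega_R^{p-1}\otimes L^k$ by $\Omega_R^p\otimes L^k$, so it is acyclic. The triangle
$$\DB^p_{R',R}\to\DB^p_{R',F}\to\DB^p_{R,F}\xrightarrow{+1}$$
and Theorem \ref{thm properties}(iii) give $b^{p,q}(X')=b^{p,q}(X)$. Similarly $H^q(\sO_{R'})=H^q(\sO_R)$ for $q\ge1$.
\end{proof}

\subsection{Adding Tables}

\begin{proposition}\label{prop sum}
Let $(X_i,x_i)$, $1\le i\le r$, be normal isolated singularities of dimension $n\ge2$, each lying on an algebraic curve $\Gamma_i\subset X_i$ that is smooth at $x_i$.
\begin{enumerate}
\item There is a normal projective $n$-fold $V$ with exactly $r$ singular points $y_i$, such that $(V,y_i)$ is \'etale over $(X_i,x_i)$.
\item There is a normal projective $n$-fold $X$, smooth away from one point, with $b^{p,q}(X)=\sum_ib^{p,q}(X_i,x_i)$.
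\end{enumerate}
\end{proposition}

\begin{proof}
(i) We may assume that $X_i$ is normal and projective and that $\Gamma_i$ is closed. Choose finite surjections $f_i:X_i\to\PP^n$, and compose them with general automorphisms of $\PP^n$. Then, for $i\ne j$, the branch divisors of $f_i$ and $f_j$ have no common component, $f_j$ is \'etale over $f_i(x_i)$, and $f_i(x_i)\notin f_j(\Gamma_j)$. Since $\PP^n$ has no nontrivial cover unramified in codimension one, the Galois closures of the extensions $\CC(X_i)/\CC(\PP^n)$ are linearly disjoint. The normalization of $\PP^n$ in the tensor product of the $\CC(X_i)$ is thus irreducible, and it is \'etale over $X_i$ above $x_i$. Choose a point $y_i$ above each $x_i$, and resolve all other singularities.

(ii) We join the $y_i$ by a curve, make it very negative, and contract it. Let $C_i\subset V$ be the component of the preimage of $\Gamma_i$ through $y_i$. It is smooth at $y_i$ and misses the other $y_j$. After blowing up smooth points of $V$, the $C_i$ are smooth and disjoint. Add a general complete intersection curve of high degree through a general point of each $C_i$. We obtain a connected nodal curve $C$ which contains every $y_i$ as a smooth point.

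Let $I$ be the ideal of $C$, and write $\Omega^p=\sH^0\DB_V^p$. The complex $\DB_C^p$ is $\sO_C$ for $p=0$, the sheaf of $1$-forms on the normalization for $p=1$, and zero otherwise. So $\Omega^p\to\DB_C^p$ is surjective. If $\sK$ is its kernel, then
\begin{equation}\label{eq curve}
\sH^0\DB^p_{V,C}=\sK,\qquad \sH^q\DB^p_{V,C}=\sH^q\DB^p_V\quad(q\ge1).
\end{equation}
For $k\ge1$, define
$$\sK_k=\sum_{0\le j\le\min(k,p)}I^{k-j}\,(dI)^{\wedge j}\wedge\Omega^{p-j}.$$
Then $\sK/\sK_1$ has finite length, and $I\sK_k\subset\sK_{k+1}$, with equality for $k\ge p$. Let $Q'_k\subset\sK_k/\sK_{k+1}$ be the image of the terms with $j<p$, and let $Q''_k$ be the quotient. Both $\bigoplus Q'_k$ and $\bigoplus Q''_k$ are finitely generated over $\bigoplus I^k/I^{k+1}$. Hence, for a very ample divisor $H$, there is an integer $e$ such that $Q'_k(ekH)$ and $Q''_k(ekH)$ are globally generated $\sO_C$-modules for all $k\ge1$. Since $H^1$ is right exact on a curve, for $d\gg0$ we have
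\begin{equation}\label{eq Q}
H^1(C,Q'_k(dkH))=H^1(C,Q''_k(dkH))=0\quad\text{for all }k\ge1.
\end{equation}
We also take $d$ so large that $I((d-1)H)$ is globally generated.

A general section $t$ of $\sO_V(dH)$ cuts $C$ in a reduced set $P$ of points at which $C$ and $V$ are smooth. Let $V'$ be the blowup of $V$ along $P$, and identify $C$ with its strict transform. The sections of $I(dH)$, together with $t$, define a morphism on $V'$. It contracts $C$, is injective on $V\setminus C$, and is finite on the exceptional divisors. Its Stein factorization $\varphi:V'\to X$ therefore contracts $C$ to a point and is an isomorphism elsewhere.

Near a point of $P$, choose coordinates $(t,z_1,\dots,z_{n-1})$ with $C=\{z=0\}$. The sheaves $Q'_k$ and $Q''_k$ have bases consisting of the $p$-forms $z^\alpha dz_J\wedge dt$ and $z^\alpha dz_J$, respectively, where $|\alpha|+|J|=k$. Substituting $z=tz'$ shows that the corresponding sheaves on $V'$ are $Q'_k(kP)$ and $Q''_k(kP)$. By \eqref{eq Q} and the theorem on formal functions, the sheaf $\sK$ formed on $V'$ has no higher direct images under $\varphi$. The other sheaves in \eqref{eq curve} have finite support. Theorem \ref{thm properties}(iii) now gives $\sH^q\DB_X^p\cong\varphi_*\sH^q\DB^p_{V'}$ for $q\ge1$.
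\end{proof}

\subsection{Proofs of the Main Theorems}\

\noindent\textit{Proof of Theorem \ref{thm numbers}}. Clearly (ii) implies (i), and (i) implies (iii) by Theorem \ref{thm properties}(ii) and \S\ref{subsection necessary}. Assume (iii). The zero array is realized by $\PP^n$, so suppose the array is nonzero, and regard $b^{p,q}$ as a number of tokens placed at $(p,q)$. For $c=0,1,\dots,n-1$ in turn, match each token at $(c,n-c)$ with an unmatched token at some $(a,n-1-a)$ with $a<c$. The inequalities \eqref{eq inequalities} say that this is always possible.

Each matched pair is the table of an $n$-dimensional singularity from Theorem \ref{thm elementary}. An unmatched token lies at a position $(p,q)$ with $p+q+1\le n$. It is the table of the singularity of Theorem \ref{thm elementary} in dimension $p+q+1$, with $a=p$ and $c=p+q+1$. Lemma \ref{lem dimension} raises the dimension to $n$ and preserves the smooth curve. Proposition \ref{prop sum}(ii) then gives (ii). \qed

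\medskip
\noindent\textit{Proof of Theorem \ref{thm shapes}}. Necessity follows from Theorem \ref{thm properties}(ii) and \S\ref{subsection necessary}. Given $S$, put $b^{p,q}=1$ at the points of $S$ with $p+q=n$, put $b^{p,q}=n$ at its other points, and put $b^{p,q}=0$ elsewhere. Then \eqref{eq sliding} implies \eqref{eq inequalities}, and Theorem \ref{thm numbers} applies. (The empty set is the shape of any isolated quotient singularity.) \qed

\medskip
\noindent\textit{Proof of Theorem \ref{thm rational}}. If $b^{0,q}=0$ for all $q$, then every elementary singularity used above has $a\ge1$. It is rational, and remains so under Lemma \ref{lem dimension}. Apply Proposition \ref{prop sum}(i). The statement on shapes follows as in the previous proof, together with \cite{Kov}. \qed

\medskip
\noindent\textit{Proof of Corollary \ref{cor degrees}}. The only possible entry with $p=n-1$ is $(n-1,1)$, and by \eqref{eq sliding} it forces an entry with smaller $p$. This excludes $\{n-1\}$. For any other subset $T$, apply Theorem \ref{thm shapes} to the set of all $(p,n-1-p)$ with $p\in T$ and $p\le n-2$, together with $(n-1,1)$ if $n-1\in T$. \qed

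\end{document}
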